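\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\baire}{\mathcal N}
\newcommand{\cantor}{2^\omega}
\newcommand{\del}{\Delta^1_1}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\set}[2]{\{#1 \mid #2\}}
\newcommand{\rfn}[1]{\{#1\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The Dyck and the Preiss separation from a single tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gregoriades proved uniform versions of the separation theorems of Dyck, for monotone analytic sets, and of Preiss, for convex analytic sets. We give one short proof of both. The separating set is an iterated lower limit of hulls of finitely described compact sets; in the convex case these hulls are rational polytopes. As a result the uniformity functions for the Preiss separation are recursive, and not only $\del$-recursive. This proves the conjecture of Gregoriades that every convex $\del$ subset of $\R^N$ has a recursive convexly generated code.
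\end{abstract}

\maketitle

\section{Introduction}

By the Souslin--Kleene Theorem, from codes for two disjoint analytic sets $A$ and $B$ one can compute a code for a Borel set $C$ which \emph{separates} $A$ from $B$, i.e., $A\subseteq C$ and $C\cap B=\emptyset$. When $A$ has additional structure one would like to build $C$ by operations that preserve this structure, and still to compute its code. Gregoriades \cite{G} studied this problem for monotone sets and for convex sets. Here we derive his two theorems, the second in a stronger form, from one elementary construction.

We begin with the \textbf{Dyck separation}. A set $A\subseteq\cantor$ is \emph{monotone} if it is closed upwards in the coordinatewise order. The \emph{semi-positive} sets are those generated from $\emptyset$, $\cantor$ and the sets $U_n=\set{x}{x(n)=1}$ by countable unions and countable intersections. Dyck showed that a monotone analytic set is separated by a semi-positive set from every analytic set disjoint from it, see \cite[28.12]{K}. The uniform version is \cite[Theorem 1.2]{G}; the codes are defined in \ref{ss:effective} and \ref{ss:codes}.

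\begin{theorem}\label{t:dyck}
There are recursive $u,v:\baire\times\baire\to\baire$ with the following property. If $\alpha,\beta$ are analytic codes for disjoint sets $A,B\subseteq\cantor$ and $A$ is monotone, then $u(\alpha,\beta)$ is a Borel code and $v(\alpha,\beta)$ is a semi-positive code for one and the same set, which separates $A$ from $B$.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.3]{G}}]\label{c:dyck}
These conditions on $A\subseteq\cantor$ are equivalent: \textup{(i)} $A$ is semi-positive and $\del$; \textup{(ii)} $A$ has a recursive semi-positive code; \textup{(iii)} $A$ is monotone and $\del$.
\end{corollary}

We turn to the \textbf{Preiss separation}. The \emph{convexly generated} subsets of $\R^N$ are those generated from the compact convex sets by countable increasing unions and countable intersections. Answering a question of Klee, Preiss \cite{P} showed that they are exactly the convex Borel sets. In fact a convex analytic set is separated by a convexly generated set from every analytic set disjoint from it, see also \cite[28.15]{K}.

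\begin{theorem}\label{t:preiss}
For each $N\geq1$ there are recursive $u,v:\baire\times\baire\to\baire$ with the following property. If $\alpha,\beta$ are analytic codes for disjoint sets $A,B\subseteq\R^N$ and $A$ is convex, then $u(\alpha,\beta)$ is a Borel code and $v(\alpha,\beta)$ is a convexly generated code for one and the same set, which separates $A$ from $B$.
\end{theorem}

In \cite[Theorem 1.5]{G} this is proved with $\del$-recursive $u$ and $v$. Having recursive functions, we obtain both Corollary 1.6 and Conjecture 1.7 of that paper.

\begin{corollary}\label{c:preiss}
These conditions on $A\subseteq\R^N$ are equivalent: \textup{(i)} $A$ is convexly generated and $\del$; \textup{(ii)} $A$ has a $\del$ convexly generated code; \textup{(iii)} $A$ has a recursive convexly generated code; \textup{(iv)} $A$ is convex and $\del$.
\end{corollary}

Several ingredients of our proof are borrowed. Recursion on a well-founded tree, followed by the Recursion Theorem, is the method of \cite[2E.1, 7B.3]{M} and of \cite{G}. Obtaining compact subsets of an analytic set by bounding the witnesses is classical, cf.\ \cite[25.13]{K}. The use of Carath\'eodory's Theorem, and of lower limits to keep the unions increasing, comes from the known proofs of the Preiss separation \cite{P,K,G}. The closest relatives of our approximating sets are the good Souslin schemes of \cite[Proposition 3.2]{G}. For a different approach to analytic separation and to monotone Borel sets, through communication games, see Leach \cite{L}. We know of no proof of the uniform Preiss separation other than the one in \cite{G}.

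The simplification has two sources. First, we read the approximations directly off finite initial segments of the codes, and we keep them as finite objects. In \cite{G} the approximating sets are handled through arbitrary closed codes. Their hulls, distance functions and neighborhoods then need a long analysis, which uses $\del$ points of compact sets, $\Delta$-selection, the Louveau separation and Turing jumps. For us all this is replaced by solving finite systems of linear inequalities. Second, we approximate $A$ and $B$ in the same way and with the same bounds. The tree is then defined by a single condition, and the recursion has a single terminal case. The proof of Theorem \ref{t:dyck} in \cite{G} is already short; the gain there is that no separate construction is needed.

\subsection{Notation}

We write $\baire=\om^\om$. For finite sequences $s,t\in\om^{<\om}$ the symbols $\lh(s)$, $s*t$ and $s\sqsubseteq t$ denote length, concatenation and the initial segment relation. As arguments of recursive functions, finite sequences are identified with natural numbers. We use the standard recursive coding $\langle i,j\rangle$ of pairs, with total decoding functions $(n)_0$, $(n)_1$. For $\varepsilon\in\baire$ we put $\varepsilon^*(n)=\varepsilon(n+1)$.

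Throughout, $\X$ is either $\cantor$ or $\R^N$. On $\R^N$ we let $\|x\|$ be the maximum norm, and on $\cantor$ we put $\|x\|=0$. In both cases the sets $\set{x}{\|x\|\le r}$ are compact. The \emph{hull} $H(P)$ is the upward closure of $P$ if $P\subseteq\cantor$, and the convex hull of $P$ if $P\subseteq\R^N$. In both cases there are $d\geq1$, a compact space $L$ and a continuous $\varphi:L\times\X^d\to\X$ such that
\begin{equation}\label{e:hull}
H(P)=\varphi[L\times P^d]\qquad\text{for all }P\subseteq\X .
\end{equation}
For $\cantor$ take $d=1$, $L=\cantor$ and the coordinatewise maximum. For $\R^N$ take $d=N+1$, $L=\set{\lambda\in[0,1]^d}{\sum_l\lambda_l=1}$ and $\varphi(\lambda,x_1,\dots,x_d)=\sum_l\lambda_lx_l$; then \eqref{e:hull} is Carath\'eodory's Theorem.

\subsection{Effective notions}\label{ss:effective}

Our conventions are those of \cite{G,M}, and all spaces carry their usual recursive presentations. A non-empty basic neighborhood $N(\Y,k)$ is an open cube with rational corners if $\Y=\R^N$, a cylinder $N_w=\set{\gamma}{w\sqsubseteq\gamma}$ if $\Y$ is $\cantor$ or $\baire$, and a product of two such sets if $\Y=\X\times\baire$. From $k$ one can decide whether $N(\Y,k)$ is empty, and otherwise compute this description. We have $N(\Y,0)=\emptyset$.

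A point $\alpha\in\baire$ is a \emph{closed code} for $\Y\setminus\bigcup_iN(\Y,\alpha(i))$, and an \emph{analytic code} for
\[
\set{x\in\X}{(\exists\gamma\in\baire)(\forall i)\,[(x,\gamma)\notin N(\X\times\baire,\alpha(i))]}.
\]
The $\Sigma^1_1$ sets are the sets with a recursive analytic code.

Let $\Z$ range over the finite products of copies of $\om$ and $\baire$. We denote by $\rfn{\varepsilon}^\Z:\Z\rightharpoonup\baire$ the partial function with index $\varepsilon\in\baire$, and drop the superscript when $\Z=\om$. The map $(\varepsilon,z)\mapsto\rfn{\varepsilon}^\Z(z)$ is recursive on its domain. We need Kleene's Parametrization and Recursion Theorems \cite[7A.1, 7A.2]{M} in the following forms.
\begin{itemize}
\item[(K1)] If $g:\Z\times\om\rightharpoonup\baire$ is recursive on its domain, then there is a total recursive $S:\Z\to\baire$ with $\rfn{S(z)}(n)=g(z,n)$ whenever $g(z,n)$ is defined.
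\item[(K2)] If $f:\baire\times\Z\to\baire$ is recursive, then there is a recursive $\varepsilon_0$ with $\rfn{\varepsilon_0}^\Z(z)=f(\varepsilon_0,z)$ for all $z$.
\end{itemize}

\subsection{The three kinds of codes}\label{ss:codes}

We use the codes of \cite{G}. Each kind is defined inductively by two clauses.

\emph{Borel codes.} If $\varepsilon(0)=0$, then $\varepsilon$ codes $\X\setminus N(\X,\varepsilon(1))$. If $\varepsilon(0)=1$ and $\rfn{\varepsilon^*}(n)$ codes $P_n$ for all $n$, then $\varepsilon$ codes $\bigcup_n(\X\setminus P_n)$.

\emph{Semi-positive codes.} Let $V_0=\emptyset$, $V_1=\cantor$ and $V_{n+2}=U_n$. If $\varepsilon(0)=0$, then $\varepsilon$ codes $V_{\varepsilon^*(1)}$. If $\varepsilon(0)=1$ and $\rfn{\varepsilon^*}(\langle i,j\rangle)$ codes $P_{ij}$ for all $i,j$, then $\varepsilon$ codes $\bigcup_i\bigcap_jP_{ij}$.

\emph{Convexly generated codes.} If $\varepsilon(0)=0$ and $\varepsilon^*$ is a closed code for a compact convex set $K\subseteq\R^N$, possibly empty, then $\varepsilon$ codes $K$. The second clause is the one for semi-positive codes, with the proviso that the sets $\bigcap_jP_{ij}$ increase with $i$.

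By a \emph{special code} we mean a semi-positive code if $\X=\cantor$, and a convexly generated code if $\X=\R^N$. In the corollaries only, we use the standard fact that a set with Borel code $\varepsilon$ is $\del(\varepsilon)$, see \cite[7B.5]{M}.

\section{The constructive separation}

\subsection{The separation tree}

Let $\alpha,\beta$ be analytic codes for $A,B\subseteq\X$, and write $O_i=N(\X\times\baire,\alpha(i))$. For $s\in\om^{<\om}$ define
\begin{equation}\label{e:approx}
x\in A_s\iff(\exists\gamma)(\forall i<\lh(s))\,\bigl[\max\{\|x\|,\gamma(i)\}\le s(i)\ \&\ (x,\gamma)\notin O_i\bigr].
\end{equation}
Define $B_s$ from $\beta$ in the same way. Clearly $A_\emptyset=\X$, and $A_t\subseteq A_s$ when $s\sqsubseteq t$. These remarks and the next lemma apply equally to $B$.

\begin{lemma}\label{l:approx}
\textup{(a)} For $s\ne\emptyset$ one can compute from $s$ and $\alpha\res\lh(s)$ a representation of $A_s$ as a finite union of sets of the form
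\[
\set{x}{\|x\|\le r}\setminus\textstyle\bigcup_{k\in I}N(\X,k),\qquad r\in\om,\quad I\text{ finite}.
\]
In particular $A_s$ is compact.

\textup{(b)} For every $\delta\in\baire$ we have $\bigcap_nA_{\delta\res n}\subseteq A$.
\end{lemma}

\begin{proof}
(a) For $i<\lh(s)$ write $O_i=Y_i\times W_i$ as a product of basic neighborhoods. Let $m$ exceed the lengths and the entries of the sequences that determine the non-empty $W_i$. Given $\gamma$, put $\gamma'(j)=\min\{\gamma(j),m\}$ for $j<m$ and $\gamma'(j)=0$ for $j\geq m$. Then $\gamma'\le\gamma$ coordinatewise, and $\gamma'$ lies in the same sets $W_i$ as $\gamma$. So in \eqref{e:approx} it is enough to try the $(m+1)^m$ sequences $\gamma'$. Each of them that satisfies $\gamma'(i)\le s(i)$ for all $i<\lh(s)$ contributes the set
\[
\set{x}{\|x\|\le\textstyle\min_is(i)}\setminus\textstyle\bigcup\set{Y_i}{i<\lh(s),\ \gamma'\in W_i}.
\]

(b) For each $n$ let $\gamma_n$ witness that $x\in A_{\delta\res n}$. For $n>i$ we have $\gamma_n(i)\le\delta(i)$ and $(x,\gamma_n)\notin O_i$. By the first property a subsequence of $(\gamma_n)$ converges to some $\gamma\in\baire$. By the second, $(x,\gamma)$ lies in none of the open sets $O_i$. Hence $x\in A$.
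\end{proof}

The \emph{separation tree} is
\[
J=J(\alpha,\beta)=\set{s\in\om^{<\om}}{H(A_s)\cap B_s\ne\emptyset}.
\]
It contains the empty sequence and is closed under initial segments.

\begin{proposition}\label{p:tree}
Suppose that $H(A)\cap B=\emptyset$. Then $J$ is well-founded. If the sets $C_s$ are defined by recursion on $J$ through
\begin{equation}\label{e:C}
C_s=\begin{cases}
H(A_s),&\text{if }s\notin J,\\[1mm]
\bigcup_i\bigcap_jC_{s*(i+j)},&\text{if }s\in J,
\end{cases}
\end{equation}
then $C_\emptyset$ separates $A$ from $B$.
\end{proposition}

\begin{proof}
Suppose that $\delta$ is an infinite branch of $J$. By \eqref{e:hull} and Lemma \ref{l:approx}(a), the sets
\[
\bigl(L\times(A_{\delta\res n})^d\bigr)\cap\varphi^{-1}[B_{\delta\res n}],\qquad n\geq1,
\]
are non-empty and compact. They decrease, so they have a common point $p$. By Lemma \ref{l:approx}(b) we have $p\in L\times A^d$ and $\varphi(p)\in B$. Thus $\varphi(p)\in H(A)\cap B$, a contradiction.

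For $s\in J$, a point belongs to $C_s$ exactly when it belongs to $C_{s*(k)}$ for all but finitely many $k$. Let $x$ be a member of $A$ or of $B$, and let $\gamma$ witness this for the corresponding analytic code. Call $s$ \emph{large} if $s(i)\geq\max\{\|x\|,\gamma(i)\}$ for all $i<\lh(s)$. We show by induction on $J$ that
\[
x\in C_s\iff x\in A,\qquad\text{for every large }s.
\]
Let $s\notin J$ be large. If $x\in A$, then $x\in A_s\subseteq C_s$. If $x\in B$, then $x$ belongs to $B_s$, which is disjoint from $H(A_s)=C_s$. Now let $s\in J$ be large. For all but finitely many $k$ the sequence $s*(k)$ is large, and so satisfies the equivalence. Hence $s$ satisfies it too.

Since the empty sequence is large, $C_\emptyset$ separates $A$ from $B$.
\end{proof}

The unions in \eqref{e:C} are increasing, and in $\R^N$ the terminal sets $H(A_s)$ are compact and convex. So the classical theorem of Preiss is already proved.

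\subsection{From the tree to the codes uniformly}

All our codes come from one application of the Recursion Theorem.

\begin{lemma}\label{l:rec}
Let $R\subseteq\Z$ and $b:\Z\to\baire$ be recursive, and let $h:\Z\times\om\rightharpoonup\Z$ be recursive on its domain. There is a total recursive $c:\Z\to\baire$ such that $c(z)=b(z)$ for $z\in R$, while for $z\notin R$
\[
c(z)(0)=1,\qquad\rfn{c(z)^*}(n)=c(h(z,n))\ \text{ whenever $h(z,n)$ is defined.}
\]
\end{lemma}

\begin{proof}
By (K1) there is a total recursive $S$ with $\rfn{S(\varepsilon,z)}(n)=\rfn{\varepsilon}^\Z(h(z,n))$ whenever the right side is defined. Let $f(\varepsilon,z)$ be $b(z)$ if $z\in R$, and $(1)*S(\varepsilon,z)$ otherwise. Take $\varepsilon_0$ as in (K2) and put $c(z)=f(\varepsilon_0,z)$.
\end{proof}

\begin{lemma}\label{l:borel}
There is a recursive $\theta:\baire\to\baire$ which takes every special code to a Borel code for the same set.
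\end{lemma}

\begin{proof}
From a special code $\varepsilon$ with $\varepsilon(0)=0$ we compute a closed code $\eta$ for the same set: in $\R^N$ take $\varepsilon^*$, and in $\cantor$ list the basic neighborhoods disjoint from $V_{\varepsilon^*(1)}$. By (K1) we obtain, as total recursive functions of $\varepsilon$, points $\rho$ and $b(\varepsilon)$ with first entry $1$ such that
\[
\rfn{\rho^*}(n)=(0,\eta(n),0,0,\dots),\qquad\rfn{b(\varepsilon)^*}(n)=\rho\qquad\text{for all }n.
\]
Then $\rho$ is a Borel code for $\bigcup_nN(\X,\eta(n))$, and $b(\varepsilon)$ is one for its complement, the set coded by $\varepsilon$.

Apply Lemma \ref{l:rec} with $\Z=\baire\times\om$, $R=\set{(\varepsilon,0)}{\varepsilon(0)=0}$, the function $(\varepsilon,i)\mapsto b(\varepsilon)$, and
\[
h((\varepsilon,0),i)=(\varepsilon,i+1),\qquad h((\varepsilon,i+1),j)=(\rfn{\varepsilon^*}(\langle i,j\rangle),0).
\]
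Put $\theta(\varepsilon)=c(\varepsilon,0)$. We argue by induction on the special code $\varepsilon$, the first clause having been treated. If $\varepsilon$ arises by the second clause from codes for sets $P_{ij}$, then $c(\varepsilon,i+1)$ is a Borel code for $\bigcup_j(\X\setminus P_{ij})$. Hence $c(\varepsilon,0)$ is a Borel code for $\bigcup_i\bigcap_jP_{ij}$.
\end{proof}

\begin{proposition}\label{p:codes}
Assume the following two statements about $\X$.
\begin{itemize}
\item[(E1)] The relation $s\in J(\alpha,\beta)$ is recursive in $(\alpha,\beta,s)$.
\item[(E2)] There is a total recursive function $b$ such that $b(\alpha,s)$ is a special code for $H(A_s)$ whenever $s\ne\emptyset$.
\end{itemize}
Then there are recursive $u,v:\baire\times\baire\to\baire$ such that, whenever $H(A)\cap B=\emptyset$, the separating set $C_\emptyset$ has Borel code $u(\alpha,\beta)$ and special code $v(\alpha,\beta)$.
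\end{proposition}

\begin{proof}
Apply Lemma \ref{l:rec} to the triples $z=(\alpha,\beta,s)$, with $R=\set{z}{s\notin J(\alpha,\beta)}$, the function $z\mapsto b(\alpha,s)$, and
\[
h(z,n)=\bigl(\alpha,\beta,s*((n)_0+(n)_1)\bigr).
\]
Suppose that $H(A)\cap B=\emptyset$. By induction on $J$, the point $c(\alpha,\beta,s)$ is a special code for $C_s$. For $s\notin J$ this is (E2). For $s\in J$ it holds because
\[
\rfn{c(\alpha,\beta,s)^*}(\langle i,j\rangle)=c(\alpha,\beta,s*(i+j))
\]
and the sets $\bigcap_jC_{s*(i+j)}$ increase with $i$. Put $v(\alpha,\beta)=c(\alpha,\beta,\emptyset)$ and $u=\theta\circ v$.
\end{proof}

Under the hypotheses of either theorem we have $H(A)\cap B=A\cap B=\emptyset$. So it remains to check (E1) and (E2) in the two spaces. Since $\emptyset\in J$ always, we need only consider $s\ne\emptyset$.

\section{The uniform Dyck separation}

\begin{proof}[Proof of Theorem \ref{t:dyck}]
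By Lemma \ref{l:approx}(a) we can compute representations $A_s=\bigcup_{i<a}N_{w_i}$ and $B_s=\bigcup_{l<a'}N_{w'_l}$ as finite unions of cylinders. Then $s\in J$ exactly when there are $i<a$ and $l<a'$ such that $w_i(j)\le w'_l(j)$ at all $j$ where both are defined. This gives (E1).

Moreover $H(A_s)=\bigcup_i\bigcap_jP_{ij}$, where
\[
P_{ij}=\begin{cases}
\emptyset,&\text{if }i\geq a,\\
U_j,&\text{if }i<a,\ j<\lh(w_i)\text{ and }w_i(j)=1,\\
\cantor,&\text{otherwise.}
\end{cases}
\]
An index $n$ with $P_{ij}=V_n$ is computable from $(\alpha,s,i,j)$, so (K1) gives (E2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:dyck}]
Assume (iii), and choose recursive analytic codes $\alpha,\beta$ for $A$ and its complement. The recursive point $v(\alpha,\beta)$ codes a separating set, which must be $A$. This gives (ii). If $\varepsilon$ is as in (ii), then $A$ is semi-positive and has the recursive Borel code $\theta(\varepsilon)$, so (i) holds. Finally (i) implies (iii), since unions and intersections preserve monotonicity.
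\end{proof}

\section{The uniform Preiss separation}

By a \emph{box} we mean a product of $N$ intervals $[p,q]$ with rational endpoints $p\le q$.

\begin{proof}[Proof of Theorem \ref{t:preiss}]
The complement of an open rational cube is the union of $2N$ half-spaces of the form $x_l\le q$ or $x_l\geq q$, with $q$ rational. So removing such a cube from a box leaves an explicit finite union of boxes. By Lemma \ref{l:approx}(a) we can therefore compute representations of $A_s$ and $B_s$ as finite unions of boxes. The set $H(A_s)$ is the convex hull of the corners $p_1,\dots,p_a\in\mathbb Q^N$ of the boxes that make up $A_s$; it is empty if $a=0$.

Let $Q$ be a box or an open rational cube. Then $H(A_s)$ meets $Q$ exactly when the conditions
\[
\lambda_1,\dots,\lambda_a\geq0,\qquad\textstyle\sum_l\lambda_l=1,\qquad\sum_l\lambda_lp_l\in Q
\]
have a real solution. They form a finite system of weak and strict linear inequalities with rational coefficients, so solvability is decidable by Fourier--Motzkin elimination. (One removes the variables in turn, requiring each lower bound of the variable to lie below each upper bound, strictly if either bound is strict; cf.\ \cite[\S12.2]{S}.)

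Letting $Q$ run through the boxes of $B_s$ gives (E1). Letting $Q$ run through the basic neighborhoods shows that
\[
\eta(k)=\begin{cases}
k,&\text{if }N(\R^N,k)\cap H(A_s)=\emptyset,\\
0,&\text{otherwise,}
\end{cases}
\]
is a recursive function of $(\alpha,s,k)$. The point $\eta$ is a closed code for the compact convex set $H(A_s)$, so $b(\alpha,s)=(0)*\eta$ satisfies (E2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:preiss}]
Assume (iv), and choose recursive analytic codes $\alpha,\beta$ for $A$ and its complement. Then $v(\alpha,\beta)$ is a recursive convexly generated code for $A$. This gives (iii), and hence (ii). If $\varepsilon$ is as in (ii), then $A$ is convexly generated and has the $\del$ Borel code $\theta(\varepsilon)$, so (i) holds. Finally (i) implies (iv), since increasing unions and intersections preserve convexity.
\end{proof}

\end{document}
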